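# Approximation Guarantees for Online Order Fulfillment with Replenishment in Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study joint replenishment and online fulfillment in a lost-sales network with arbitrary fulfillment costs, multi-item orders, and lead times. The benchmark is the optimal nonanticipating joint policy.

We first show that replenishment can be decentralized. With a common lead time, a rule under which each resource periodically reorders only its own sales costs at most three times the optimum, when paired with a suitable fulfillment rule. The factor does not depend on the network, the lead time, the cycle length, or the costs. A version with two parameters per resource achieves $5/2$, up to logarithmically many spare units per resource. In contrast, greedy fulfillment can lose a factor of order $\sqrt L$ at lead time $L$, whatever the replenishment policy.

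We then give a polynomial-time algorithm for arbitrary networks and arbitrary lead times. Its cost is within a polylogarithmic factor of the optimum, up to polylogarithmically many spare units per resource. With a common lead time it uses ordinary base-stock replenishment. Under a standard complexity assumption, the spare units cannot be dropped from such a certified bound.

## 1. Introduction

A retailer that stocks many items at many warehouses makes two kinds of decisions. It chooses, immediately and irrevocably, how to serve each arriving order. It also places replenishment orders that arrive only after a lead time. An optimal joint policy depends on every on-hand and pipeline quantity in the network, so exact optimization is out of reach.

Ling, Jiang, and Xin (2026) introduced a multi-cycle model of this problem and asked which of the two decisions matters more. Their guarantees fix the base-stock or constant-order class and compare fulfillment rules within it. Their network results restrict the rewards, lead times, or order quantities, or else lose a term of order $\sqrt T$ in the cycle length $T$.

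Two questions remain. How much does simple replenishment lose against the *optimal joint policy*? Can a policy with a guarantee against that optimum be computed when the network and the lead times are large? We address both without assumptions on the network structure.

### 1.1. Our Contributions

We measure cost, which in the model of Ling et al. is the shortfall of profit from the reward of serving all demand at its best resource. Below, $\Phi$ is a polynomial in the network size, the cycle length, the lead times, and the ratio of fulfillment to holding costs.

First, local replenishment is within a universal constant of optimal (Theorem 1). The factor is $3$ with a common lead time, and it multiplies only the benchmark's holding cost. With unequal lead times it depends only on their ratios. A two-parameter rule achieves $5/2$ with spare units and is computable in polynomial time for any fixed number of resources.

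Second, no such constant exists for greedy fulfillment (Proposition 1). In the worst case, therefore, simplifying replenishment has a bounded price, whereas serving greedily has an unbounded one.

Third, we give a polynomial-time algorithm for networks of any size (Theorem 2). If orders can be placed every period, it matches the benchmark's fulfillment cost and loses $O(\log^2\Phi)$ on holding cost. For general $T$ the two factors are $O(\log^2\Phi)$ and $O(\log^4\Phi)$. Both bounds allow polylogarithmically many spare units per resource, and Proposition 4 shows that some additive term is needed.

To our knowledge, these are the first guarantees against the optimal policy for general lost-sales fulfillment networks with lead times that do not deteriorate polynomially with problem size. We do not obtain a constant factor and polynomial time simultaneously for growing networks. The constants in Theorem 2 are large and have not been optimized.

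### 1.2. Literature Review

**Online fulfillment algorithms:** Acimovic and Graves (2015), Jasin and Sinha (2015), and Vera and Banerjee (2021) allocate a fixed initial inventory. Chen et al. (2026) treat two-layer multi-item networks and list replenishment as a direction for further work.

**Lost-sales inventory models with lead times:** For one resource and one customer class, dual balancing achieves a factor of $2$ (Levi et al. 2008), and capped base stock achieves $7/3$ (Xin 2026). Under continuous review with Poisson demand, base stock achieves $\sqrt2$ (Hu 2026); see also Tong and Xu (2026). These constants are smaller than ours, but the models contain no fulfillment decision. Goldberg et al. (2016) and Xin and Goldberg (2016) prove that constant orders are asymptotically optimal for long lead times, and Bai et al. (2023) extend this to a class of Markov decision processes. We take from the first two papers the ideas of freezing the pipeline for one lead time and averaging over it.

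**Joint fulfillment and replenishment:** With backlogging, DeValve and Myles (2025) obtain a factor of $1.618$ on networks under a cost condition, and Reiman et al. (2023) give asymptotically optimal assemble-to-order policies. Acimovic and Graves (2017) study how spillover between warehouses disrupts local base-stock replenishment. Lim et al. (2021) apply robust optimization to replenishment and fulfillment.

**Methods:** Our algorithm solves an affinely adjustable robust program (Ben-Tal et al. 2004). Its feedback step is modeled on the self-balancing walk of Alweiss et al. (2021) and is analyzed with the energy inequality for the LMS filter (Hassibi et al. 1996). Our bound on the linear response of a policy is a form of the classical level-one inequality (see O'Donnell 2014).

### 1.3. Outline of Paper

Section 2 gives the model. Section 3 analyzes local replenishment, and Section 4 compares the two decisions. Section 5 presents the polynomial-time algorithm. Complete proofs follow in the electronic companion.

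## 2. Model

There are $d$ resources, each an item at a location. Resource $i$ has holding cost $h_i>0$ and lead time $L_i\in\mathbb Z_+$ cycles. A cycle has $T$ periods, and period $t$ lies in cycle $n(t)=\lceil t/T\rceil$. Customer types $j_t\in[M]$ are i.i.d. with probabilities $\lambda_j>0$. The absence of a customer counts as a type.

**Fulfillment options.** Type $j$ has a finite option set $\mathcal A_j$. These sets are disjoint, their union $\mathcal A$ has $A$ elements, and $j(a)$ is the type of option $a$. Option $a$ costs $c_a\in[0,c_{\max}]$ and consumes $v_a\in\{0,1\}^d$, a vector with at most $k\ge1$ ones. Each type has a rejection option with $v_a=0$. Options can represent split shipments, substitutions, or assembled products.

**State and inventory.** The system starts empty. The delivery $q_i^n\in\mathbb Z_+$ at the start of cycle $n$ is ordered at the start of cycle $n-L_i$. After seeing $j_t$, the policy selects $a_t\in\mathcal A_{j_t}$. Ending inventories must satisfy
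$$
I^n=I^{n-1}+q^n-\sum_{t:\,n(t)=n}v_{a_t}\ \ge\ 0. \tag{1}
$$
Cycle $n$ incurs fulfillment cost $\sum_{n(t)=n}c_{a_t}$ and holding cost $h\cdot I^n$.

The multi-resource model of Ling et al. has $k=1$ and rewards $r_{ji}$. It corresponds to the cost $\max_\ell r_{j\ell}-r_{ji}$ for serving $j$ from $i$ and the cost $\max_\ell r_{j\ell}$ for rejecting $j$.

**Performance metrics.** Policies may be randomized and history dependent. The cost of a policy that we construct is the upper limit of its expected average cost per cycle. The benchmark $\mathrm{OPT}$ is the infimum, over all policies, of the corresponding lower limit.

A finite pair $(F,\bar I)$ is *attainable* if, under some policy and along some sequence of horizons, the expected average fulfillment cost tends to $F$ and the expected average ending inventory tends to $\bar I$. Thus $\mathrm{OPT}=\inf(F+h\cdot\bar I)$ over attainable pairs. Put
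$$
\Phi=(A+d)\,T\,(L_{\max}+1)\,(1+c_{\max}/h_{\min}),
$$
and let $\Lambda$ be the smallest perfect square with $\Lambda\ge10\ln\Phi$. Then $9\le\Lambda=O(\log\Phi)$.

**Lemma 1 (Stationary benchmark).** *For every attainable $(F,\bar I)$ there is a two-sided process $(j_t,a_t,q^n,I^n)$ that satisfies (1), is stationary under shifts by one cycle, and has the following properties.*

*(a) Its expected fulfillment cost per cycle is $F$. Moreover, $\mathbb EI^n\le\bar I$ and $0\le q_i^n\le T$.*

*(b) The arrivals $j_t,j_{t+1},\dots$ are i.i.d. with law $\lambda$ and independent of*
$$
\mathcal G_t=\sigma\big\{(j_{t'},a_{t'}):t'<t;\ \ I^n:n<n(t);\ \ q_i^n:n-L_i\le n(t)\big\}.
$$

We write $r^*=\mathbb Eq^n$. By (1), this is also the benchmark's vector of expected sales per cycle.

## 3. Replenishment Policies

### 3.1. Calendar Policy

Let $P=L_{\min}+1$ and $m_i=\lceil L_i/P\rceil$. After a start-up of $L_{\max}$ cycles, divide time into *windows* $w=1,2,\dots$ of $P$ cycles. Let $Y_i^w(n)$ be the sales of resource $i$ in the first $n$ cycles of window $w$.

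A *calendar* specifies integers $0\le b_i(1)\le\dots\le b_i(P)$ for each resource. The *calendar policy* delivers a total of
$$
\big(Y_i^{w-m_i-1}(P)-b_i(P)+b_i(n)\big)^+ \tag{2}
$$
units in the first $n$ cycles of window $w$, where $Y_i^w(P)=b_i(P)$ for $w\le0$. This is implementable because $m_iP\ge L_i$.

The policy is a periodic-review order-up-to rule with staggered deliveries. Each resource replaces exactly what it sold in one window and uses no information about other resources. A calendar is *linear* if $b_i(n)=\lceil B_i+nr_i\rceil$. In that case the policy is a constant order $r_i$ with one correction per window.

A *window rule* is an online fulfillment rule for one window, restarted independently in each window. It *respects* the calendar if $Y_i^w(n)\le b_i(n)$ always. Write $J_i^w(n)=b_i(n)-Y_i^w(n)$ and $\ell_i^w=J_i^w(P)$.

**Lemma 2.** *Under a calendar policy and a window rule that respects it, the inventory of resource $i$ after cycle $n$ of window $w$ equals*
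$$
J_i^w(n)+\sum_{l=1}^{m_i}\ell_i^{w-l}+\big(\ell_i^{w-m_i-1}-b_i(n)\big)^+ . \tag{3}
$$
*In particular, the joint policy is feasible.*

### 3.2. Performance Guarantee

**Theorem 1 (Local replenishment).** *Let $(F,\bar I)$ be attainable.*

*(a) Some calendar policy and window rule have cost at most*
$$
F+\sum_i(m_i+2)\,h_i\bar I_i .
$$

*(b) Some linear calendar policy and window rule have cost at most*
$$
F+h_{\min}+\sum_i\big(m_i+\tfrac32\big)\,h_i\big(\bar I_i+27\sqrt k\,\Lambda\big).
$$

*(c) For fixed $d$, a policy satisfying (b) for every attainable pair can be computed in time polynomial in the input length, $T$, and $L_{\max}$.*

*Proof idea.* For $P$ cycles, even the optimal policy cannot change its deliveries. One window of the benchmark is therefore a calendar together with a window rule. We repeat that window indefinitely. Its leftover stock waits $m_i$ windows and then replaces scheduled deliveries, and stationarity bounds the mean of this stock by $\bar I$. For (b), averaging over the benchmark's initial state makes the calendar linear. The averaged rule is fractional, and we round it online.

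## 4. Replenishment vs. Online Fulfillment

With a common lead time, $m_i\le1$. Taking the infimum over attainable pairs in Theorem 1 gives the following bounds.

**Corollary 1.** *In every network with a common lead time, the infimum cost of calendar policies is at most $3\,\mathrm{OPT}$. The infimum cost of linear calendar policies is at most $\frac52\mathrm{OPT}+68\sqrt k\,\Lambda\sum_ih_i$.*

Greedy fulfillment serves every customer whenever stock is available. It has no comparable guarantee, even in the single-resource model of Ling et al.

**Proposition 1.** *For every $L\ge1$ there is an instance with one resource, two customer classes, and lead time $L$ in which $\mathrm{OPT}\le5/2$. In this instance, greedy fulfillment costs at least $\sqrt{(L+1)/12}$ under every replenishment policy.*

For large networks, Theorem 1 shows that a good fulfillment rule exists but does not compute it efficiently. We turn to that task next.

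## 5. Look-Ahead Online Fulfillment

### 5.1. Algorithm

In this section a window has $P=L+1$ cycles if all lead times equal $L$, and $P=3(L_{\max}+1)$ cycles otherwise. Put $N=PT$ and
$$
R=(180\Lambda)^2,\quad R_1=\begin{cases}1,&T=1,\\R,&T>1,\end{cases}\quad R_2=R_1R,\quad \rho=3\sqrt\Lambda,\quad\theta=\frac1{60\Lambda R_1}.
$$

**The planning problem.** A *perturbation* is an array $\zeta=(\zeta_{tj})_{t\le N,\,j\le M}$ with $\sum_j\lambda_j\zeta_{tj}=0$ for each $t$. It represents relative changes in arrival rates. Define
$$
\|\zeta\|^2=\sum_{t,j}\lambda_j\zeta_{tj}^2,\qquad \mathcal U(\rho,\theta)=\{\zeta:\|\zeta\|\le\rho,\ \max_{t,j}|\zeta_{tj}|\le\theta\}.
$$
A *plan* consists of four objects:

- Nominal probabilities $p_{ta}\ge0$, which are $T$-periodic in $t$ and sum to one over each $\mathcal A_j$.
- Linear forms $\alpha_{ta}(\zeta)$, which involve only periods up to $t$ and sum to zero over each $\mathcal A_j$.
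- Linear forms $\beta_i^n(\zeta)$, which involve only cycles before $n-L_i$.
- Buffers $B_i\ge0$.

The forms $\alpha$ and $\beta$ adjust fulfillment and deliveries. The nominal cost, nominal sales, and inventory deviation are
$$
f=\sum_{t\le T}\sum_a\lambda_{j(a)}p_{ta}c_a,\qquad r=\sum_{t\le T}\sum_a\lambda_{j(a)}p_{ta}v_a,
$$
$$
\Gamma^n(\zeta)=\sum_{n'\le n}\beta^{n'}(\zeta)-\sum_{t\le nT}\sum_a\lambda_{j(a)}\big(p_{ta}\zeta_{t,j(a)}+\alpha_{ta}(\zeta)\big)v_a .
$$
With $\tilde r_i=r_i+1/P$, we solve
$$
\begin{aligned}
\min\quad&f+6\sum_ih_iB_i\\
\text{s.t.}\quad&|\alpha_{ta}(\zeta)|\le \tfrac12p_{ta},\quad|\beta_i^n(\zeta)|\le\tfrac12\tilde r_i,\quad|\Gamma_i^n(\zeta)|\le B_i
\end{aligned}\tag{4}
$$
where the constraints hold for all $t,a,i,n$ and all $\zeta\in\mathcal U(\rho,\theta)$. This is a second-order cone program of polynomial size.

**The online rule.** Individual arrivals are not small changes in rates. A filter $Z_t$ stores their random effect and releases it gradually as a perturbation. Put $x_{ta}=\lambda_{j(a)}p_{ta}$ and
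$$
\mu_t=\sum_ax_{ta}v_a,\quad u_{ta}=v_a-\mu_t,\quad V_t=\sum_ax_{ta}u_{ta}u_{ta}^{\top},\quad K=\frac{18k\Lambda}{\theta^2},\quad D=\Big\lfloor\frac{13\sqrt k\Lambda}{\theta}\Big\rfloor. \tag{5}
$$

**Algorithm 1 (one window).** Set $Z_0=0$. For $t=1,\dots,N$:

1. Compute $\eta_{ta}=\langle u_{ta},Z_{t-1}\rangle/K$ and $\zeta_{tj}=\sum_{a\in\mathcal A_j}p_{ta}\eta_{ta}$.
2. Set $\hat p_{ta}=p_{ta}(1-\eta_{ta}+\zeta_{t,j(a)})+\alpha_{ta}(\zeta)$. Halt if $|\hat p_{ta}-p_{ta}|>p_{ta}$ for some $a$.
3. Observe $j_t$ and draw $a_t\in\mathcal A_{j_t}$ with probabilities $\hat p_{ta}$.
4. Set $Z_t=Z_{t-1}-V_tZ_{t-1}/K+v_{a_t}-\sum_a\lambda_{j(a)}\hat p_{ta}v_a$.

**Replenishment.** Let $s_i=B_i+D$. With a common lead time, use the base-stock levels $S_i=\lceil Pr_i+3s_i\rceil$. Otherwise, schedule cumulative deliveries
$$
Q_i(n)=\Big\lceil s_i+\sum_{n'\le n}\big(\tilde r_i+\beta_i^{n'}(\zeta)\big)\Big\rceil \tag{6}
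$$
in each window, net of the stock left two windows earlier. If the plan fails, which is rare, the policy rejects the rest of the window. Section EC.4 specifies this safeguard.

### 5.2. Performance Guarantee

**Proposition 2 (From plans to policies).** *Every feasible solution of (4) yields a feasible policy with cost at most $f+h_{\min}+\sum_ih_i(6s_i+11)$.*

**Proposition 3 (From policies to plans).** *For every attainable $(F,\bar I)$, there is a plan with $f\le R_1F+h_{\min}$ and $B_i=R_2(\bar I_i+1)$. It satisfies the constraints of (4) with all right-hand sides halved.*

**Theorem 2 (Polynomial-time approximation).** *In time polynomial in the input length, $T$, and $L_{\max}$, one can compute a policy and an upper bound $\bar C$ on its cost such that, for every attainable $(F,\bar I)$,*
$$
\bar C\le R_1F+7R_2\sum_ih_i\big(\bar I_i+\sqrt k\big).
$$
*Each decision takes polynomial time. With a common lead time, the policy uses base-stock replenishment. In particular,*
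$$
\bar C\le O(\log^4\Phi)\Big(\mathrm{OPT}+\sqrt k\sum_ih_i\Big),
$$
*and the factor improves to $O(\log^2\Phi)$ when $T=1$.*

*Proof idea.* Differentiate the benchmark's expected decisions with respect to the arrival probabilities. The derivatives are linear, nonanticipating, and satisfy inventory balance. They remain feasible for perturbations that are logarithmically smaller than those the filter produces. We close this gap by executing the benchmark's response in slow motion. Slowing down shrinks the fulfillment adjustments, which have hard limits, and enlarges the inventory fluctuations, which extra stock can absorb.

### 5.3. Necessity of the Additive Term

**Proposition 4.** *Fix $\nu>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time algorithm estimates $\mathrm{OPT}$ within a factor $2^{\log^{1-\nu}d}$. This holds even when $k=2$, $T=L_i=h_i=1$, and $\Phi$ is polynomial in $d$.*

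## 6. Conclusion

With comparable lead times, coordinating replenishment across a network improves cost by at most a constant factor, provided fulfillment is coordinated. Polylogarithmic guarantees are computable in polynomial time, and with a common lead time ordinary base stock suffices for them.

Ling et al. ask for bounds on the multi-resource replenishment gap under myopic offline fulfillment. Our bounds concern the analogous gap under online fulfillment, measured against all policies. It remains open whether a constant factor, allowing spare units, is computable in polynomial time for growing networks.

## References

Acimovic J, Graves SC (2015) Making better fulfillment decisions on the fly in an online retail environment. *M&SOM* 17(1).

Acimovic J, Graves SC (2017) Mitigating spillover in online retailing via replenishment. *M&SOM* 19(3).

Alweiss R, Liu YP, Sawhney M (2021) Discrepancy minimization via a self-balancing walk. *STOC*.

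Bai X, Chen X, Li M, Stolyar A (2023) Asymptotic optimality of semi-open-loop policies in Markov decision processes with large lead times. *Oper. Res.* 71(6).

Ben-Tal A, Goryashko A, Guslitzer E, Nemirovski A (2004) Adjustable robust solutions of uncertain linear programs. *Math. Programming* 99(2).

Ben-Tal A, Nemirovski A (2001) On polyhedral approximations of the second-order cone. *Math. Oper. Res.* 26(2).

Chen X, Chen Y, Chen Z, Zhou Y (2026) Optimal and order-optimal gated priority-based greedy policies for two-layer multi-item order fulfillment. arXiv:2605.25888.

DeValve L, Myles J (2025) Approximation algorithms for dynamic inventory management on networks. *Management Sci.* 71(7).

Freedman DA (1975) On tail probabilities for martingales. *Ann. Probab.* 3(1).

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Math. Oper. Res.* 41(3).

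Hassibi B, Sayed AH, Kailath T (1996) $H^\infty$ optimality of the LMS algorithm. *IEEE Trans. Signal Processing* 44(2).

Hu M (2026) A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

Jasin S, Sinha A (2015) An LP-based correlated rounding scheme for multi-item ecommerce order fulfillment. *Oper. Res.* 63(6).

Kortsarz G (2001) On the hardness of approximating spanners. *Algorithmica* 30(3).

Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Math. Oper. Res.* 33(2).

Lim YF, Jiu S, Ang M (2021) Integrating anticipative replenishment allocation with reactive fulfillment for online retailing using robust optimization. *M&SOM* 23(6).

Ling Z, Jiang J, Xin L (2026) Online order fulfillment with replenishment. arXiv:2603.04065.

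O'Donnell R (2014) *Analysis of Boolean Functions*. Cambridge University Press.

Reiman MI, Wan H, Wang Q (2023) Asymptotically optimal inventory control for assemble-to-order systems. *Stochastic Systems* 13(1).

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

Vera A, Banerjee S (2021) The Bayesian prophet: A low-regret framework for online decision making. *Management Sci.* 67(3).

Xin L (2026) Preprint proving a $7/3$ guarantee for capped base-stock policies, as reported by Hu (2026) and Tong and Xu (2026).

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Oper. Res.* 64(6).

---

# Electronic Companion

Throughout, $N=PT$ is the number of periods in the window under discussion, and $|\cdot|$ is the Euclidean norm. Put $\delta=18\Phi e^{-\Lambda}$ and $\varepsilon=e^{-\Lambda/2}$. Since $\Phi\ge2$, $e^{\Lambda}\ge\Phi^{10}$, and $N(A+d)\le3\Phi$, we have
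$$
\delta N\le\tfrac12,\quad 2\sqrt\delta\,Tc_{\max}\le h_{\min},\quad \varepsilon N\le1,\quad\varepsilon A\le1,\quad\varepsilon TAc_{\max}\le h_{\min}. \tag{EC.1}
$$

We use the inequality of Freedman (1975). If $X$ is a sum of martingale differences bounded in absolute value by $b$, with total conditional variance at most $\sigma^2$, then
$$
\Pr(|X|>x)\le2\exp\Big\{-\frac{x^2}{2\sigma^2+2bx/3}\Big\}.
$$

## EC.1. Proofs in Section 2

**Proof of Lemma 1.** Take a policy attaining $(F,\bar I)$, with cumulative deliveries $Q_i^n$. Replace these by $\tilde Q_i^n=\min\{Q_i^n,\tilde Q_i^{n-1}+T\}$, starting from zero. The new deliveries lie in $[0,T]$ and are known when the original ones are. At most $T$ units of a resource are sold per cycle, so by induction $\tilde Q_i^n$ still covers cumulative sales. The same fulfillment decisions therefore remain feasible, and inventories do not increase.

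For each horizon $H$ in the attaining sequence, shift the modified process by an independent number of cycles $U$, uniform on $[H]$. Fill in times before the start with constants. Any fixed coordinate is affected by this convention with vanishing probability.

Arrivals, options, and deliveries take finitely many values. Also, $I_i^{U+n}\le I_i^U+|n|T$, and $\mathbb EI_i^U$ is bounded along the sequence. The shifted laws are therefore tight, and a subsequence converges in finite-dimensional distributions.

The limit satisfies (1). It is stationary because $U$ and $U+1$ are within total variation distance $1/H$. Part (a) follows from bounded convergence and Fatou's lemma.

For each fixed shift placing $t$ after the start, $j_t$ has law $\lambda$ and is independent of the variables generating $\mathcal G_t$. This property survives mixing over $U$ and passage to the limit. Since $\mathcal G_t$ increases and $j_t$ is $\mathcal G_{t+1}$-measurable, part (b) follows. ∎

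## EC.2. Proofs in Section 3

**Proof of Lemma 2.** Drop the index $i$. Window $w'$ receives $b(P)-\ell^{w'-m-1}$ units and sells $b(P)-\ell^{w'}$. Since $\ell^{w'}=0$ for $w'\le0$, the stock before window $w$ is $\sum_{l=1}^{m+1}\ell^{w-l}$. The first $n$ cycles of window $w$ add $(b(n)-\ell^{w-m-1})^+-Y^w(n)$. The identity $\ell+(b-\ell)^+=b+(\ell-b)^+$ gives (3). ∎

**Proof of Theorem 1(a).** In the stationary benchmark, let $z=(I^0,q^1,\dots,q^P)$. It is $\mathcal G_1$-measurable because $P-L_i\le1$. For each value of $z$ with positive probability, set $b(n)=I^0+q^1+\dots+q^n$.

Define a window rule by drawing $a_t$ from its benchmark conditional law given $z$, the pairs $(j_{t'},a_{t'})_{1\le t'<t}$, and $j_t$. By Lemma 1(b) and induction on $t$, this rule reproduces the benchmark's conditional law of arrivals and options given $z$. By (1), it respects the calendar, and $J^w(n)$ has the conditional law of $I^n$.

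The last term of (3) is at most $\ell_i^{w-m_i-1}$. The cost of this policy is therefore at most
$$
\mathbb E\Big[\frac1P\sum_{t\le N}c_{a_t}+\sum_ih_i\Big(\frac1P\sum_{n\le P}I_i^n+(m_i+1)I_i^P\Big)\,\Big|\,z\Big].
$$
The mean over $z$ is at most $F+\sum_i(m_i+2)h_i\bar I_i$, so some value of $z$ achieves this bound. ∎

The next lemma is used for both Theorem 1(b) and Proposition 2. Call a random variable $X$ *$b$-controlled* if
$$
\mathbb EX=0,\qquad\mathbb EX^2\le b^2,\qquad\Pr(|X|>b)\le2e^{-\Lambda}.
$$

Fix deterministic probability vectors $x_1,\dots,x_N$ on $\mathcal A$ and any $\theta\in(0,1]$. Define $\mu_t,u_{ta},V_t,K,D$ by (5). A *run* draws $a_t$ from a probability vector $\hat x_t\le2x_t$ until it halts. Both $\hat x_t$ and the decision to halt before period $t$ are determined by the past.

Put $\xi_t=v_{a_t}-\sum_a\hat x_{ta}v_a$ before halting and $\xi_t=0$ afterward. For all $t\le N$, define
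$$
Z_0=0,\qquad Z_t=Z_{t-1}-V_tZ_{t-1}/K+\xi_t,\qquad\eta_{ta}=\langle u_{ta},Z_{t-1}\rangle/K .
$$
Because $\sum_ax_{ta}u_{ta}=0$,
$$
\sum_ax_{ta}\eta_{ta}=0,\qquad\sum_ax_{ta}\eta_{ta}v_a=V_tZ_{t-1}/K. \tag{EC.2}
$$

**Lemma EC.1 (Filter bounds).**

*(a) Each $\eta_{ta}$ is $\theta$-controlled, and each coordinate $Z_{ti}$ is $D$-controlled.*

*(b) For deterministic $\varphi$, the sum $\sum_{t,a}x_{ta}\varphi_{ta}\eta_{ta}$ is $3\big(\Lambda\sum_{t,a}x_{ta}\varphi_{ta}^2\big)^{1/2}$-controlled.*

*(c) Suppose the run halts with probability at most $\delta$. Suppose also that $\hat x_{ta}$ is extended past halting so that $\hat x_{ta}-x_{ta}$ has mean zero and $L^2$ norm at most $x_{ta}$. Then the run draws $a$ in period $t$ with probability at most $(1+\sqrt\delta)x_{ta}$.*

*Proof.* Both $u_{ta}$ and $\xi_t$ are differences of nonnegative vectors of squared norm at most $k$. Their squared norms are therefore at most $2k$. The $\xi_t$ are martingale differences. Before halting, their conditional covariance is at most $\sum_a\hat x_{ta}u_{ta}u_{ta}^\top\preceq2V_t$, and afterward it is zero.

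Fix $t_0\le N$ and $y\in\mathbb R^d$, and let
$$
X=\langle y,Z_{t_0}\rangle+\sum_{t\le t_0}\sum_ax_{ta}\varphi_{ta}\eta_{ta},\qquad
\mathcal E=K|y|^2+\sum_{t\le t_0}\sum_ax_{ta}\varphi_{ta}^2 .
$$
Define deterministic vectors backward from $y_{t_0}=y$ by
$$
e_{ta}=\langle u_{ta},y_t\rangle,\qquad y_{t-1}=y_t+\frac1K\sum_ax_{ta}(\varphi_{ta}-e_{ta})u_{ta}.
$$
Substitution gives
$$
\langle y_t,Z_t\rangle-\langle y_{t-1},Z_{t-1}\rangle=\langle y_t,\xi_t\rangle-\sum_ax_{ta}\varphi_{ta}\eta_{ta}.
$$
Hence $X=\sum_{t\le t_0}\langle y_t,\xi_t\rangle$. By Jensen's inequality and $|u_{ta}|^2\le K$,
$$
\begin{aligned}
K|y_{t-1}|^2&\le K|y_t|^2+\sum_ax_{ta}\big[2e_{ta}(\varphi_{ta}-e_{ta})+(\varphi_{ta}-e_{ta})^2\big]\\
&=K|y_t|^2+\sum_ax_{ta}\varphi_{ta}^2-y_t^\top V_ty_t .
\end{aligned}
$$
Summing yields $K|y_t|^2\le\mathcal E$ for all $t$ and $\sum_ty_t^\top V_ty_t\le\mathcal E$.

Thus $X$ has total conditional variance at most $2\mathcal E$ and increments at most $\sqrt{2k\mathcal E/K}\le\sqrt{\mathcal E/\Lambda}$ in absolute value. Freedman's inequality shows that $X$ is $3\sqrt{\Lambda\mathcal E}$-controlled.

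Taking $y=0$ proves (b). For (a), take $\varphi=0$. The choice $t_0=t-1$ and $y=u_{ta}/K$ gives $\mathcal E\le\theta^2/(9\Lambda)$. A coordinate vector $y$ gives $\mathcal E=K$, and $3\sqrt{\Lambda K}\le D$ because $\Lambda\ge9$.

For (c), let $H_t$ be the event of halting before the draw in period $t$. The probability in question is
$$
x_{ta}\Pr(H_t^c)-\mathbb E\big[(\hat x_{ta}-x_{ta})\mathbf 1_{H_t}\big],
$$
and Cauchy–Schwarz completes the proof. ∎

**Proof of Theorem 1(b).**

*Step 1: a fractional rule.* In the benchmark, let $x_{ta}=\Pr(a_t=a\mid j_1,\dots,j_t)$ and $\mu_t=\sum_ax_{ta}v_a$. By Lemma 1(b), conditioning on all of $j_1,\dots,j_N$ gives the same probabilities, and $z$ is independent of these arrivals. Taking conditional expectations in (1) gives, for every arrival sequence and $n\le P$,
$$
\sum_{t\le nT}\mu_t\le\bar I+nr^*.
$$
The left side has mean $nr^*$.

*Step 2: rounding.* Condition on the arrival sequence and take $\theta=1$. Use the run $\hat x_{ta}=x_{ta}(1-\eta_{ta})$. Halt before period $t$ if some $|\eta_{ta}|>1$ or some $|Z_{t-1,i}|>D$, and reject all customers from then on. This is an online rule because $x_t$ depends only on $j_1,\dots,j_t$ and is supported on $\mathcal A_{j_t}$.

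By (EC.2), $\hat x_t$ sums to one and $Z_t=\sum_{t'\le t}(v_{a_{t'}}-\mu_{t'})$ until halting. Each coordinate moves by at most one per period. Hence, on every path,
$$
Y_i(n)\le\bar I_i+nr_i^*+D+1 .
$$
By Lemma EC.1(a) and a union bound, all $|\eta_{ta}|\le1$ and all $|Z_{ti}|\le D$ with probability at least $1-\delta$. Therefore
$$
\mathbb EY_i(n)\ge nr_i^*-D-\delta N\ge nr_i^*-D-1 .
$$
By Lemma EC.1(c) and (EC.1), the expected fulfillment cost per cycle is at most $(1+\sqrt\delta)F+\delta Tc_{\max}\le F+h_{\min}$.

*Step 3: the calendar.* Take $B_i=\lceil\bar I_i\rceil+D+1$ and $r_i=\lceil Pr_i^*\rceil/P$. The rule respects this linear calendar, and $\mathbb EJ_i^w(n)\le\bar I_i+2D+5$.

For $0\le\ell\le b_i(P)$, put $\ell'=\min\{\ell,B_i+Pr_i\}\ge\ell-1$. Since $b_i(n)\ge(n/P)\ell'$,
$$
(\ell-b_i(n))^+\le1+(1-n/P)\,\ell .
$$
The average of $1-n/P$ over $n\in[P]$ is at most $1/2$. By (3), the mean inventory of resource $i$ is at most
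$$
\big(m_i+\tfrac32\big)(\bar I_i+2D+5)+1\le\big(m_i+\tfrac32\big)\big(\bar I_i+27\sqrt k\Lambda\big).\qquad∎
$$

**Proof of Theorem 1(c).** Sales in a window never exceed $N$. Replacing $B_i$ by $\min\{B_i,N\}$ therefore preserves feasibility, and it does not increase (3). It suffices to enumerate the $(N+1)^{2d}$ linear calendars with $B_i,\,Pr_i\in\{0,\dots,N\}$.

For each calendar, (3) shows that the long-run cost per window is the expectation of
$$
\sum_{t\le N}c_{a_t}+\sum_ih_i\sum_{n\le P}\big[J_i(n)+m_iJ_i(P)+(J_i(P)-b_i(n))^+\big].
$$
The best window rule respecting the calendar solves an $N$-stage dynamic program. Its state is the cumulative sales vector, which takes at most $(N+1)^d$ values. ∎

## EC.3. Proofs in Section 4

**Proof of Proposition 1.** Let $T=h=1$ and $P=L+1$. A high-class customer arrives with probability $P^{-2}$ and has rejection cost $P^3$. A low-class customer arrives with probability $\frac12-P^{-2}$ and has rejection cost $1$. Otherwise no customer arrives. Service is free.

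Use base-stock level one and serve only the high class. Holding costs at most $1$ per period, and low-class rejections cost at most $1/2$. A high-class customer is lost only if another arrived in the preceding $L$ periods. These losses cost at most $P^3\cdot P^{-2}\cdot LP^{-2}\le1$ per period. Thus $\mathrm{OPT}\le5/2$.

Now consider greedy fulfillment in any block of $P$ periods. The opening stock plus deliveries, $Q$, is independent of the block's demand $W\sim\mathrm{Binomial}(P,\frac12)$. The difference $Q-W$ equals ending inventory minus lost sales. The expected sum of ending inventory and lost sales is therefore at least
$$
\mathbb E|Q-W|\ge\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\sqrt{P/12},\qquad X=W-P/2 .
$$
Here we used that $P/2$ is a median of $W$, Hölder's inequality, and $\mathbb EX^4\le3(\mathbb EX^2)^2$.

Under greedy fulfillment, whether a customer is lost does not depend on that customer's class. The expected cost per lost customer is thus at least $2P^{-2}P^3\ge P$. Each period belongs to at most $P$ blocks. Averaging over the starting period of the block proves the claim. ∎

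## EC.4. Proofs in Section 5

The support function of an intersection is the infimal convolution of the support functions. Hence, for a linear form $g$,
$$
\max_{\zeta\in\mathcal U(\rho,\theta)}|g(\zeta)|=\min\Big\{\rho\Big(\sum_{t,j}\lambda_j(g'_{tj})^2\Big)^{1/2}+\theta\sum_{t,j}\lambda_j|g''_{tj}|\Big\}. \tag{EC.3}
$$
The minimum is over arrays $g',g''$ such that $g(\zeta)=\sum_{t,j}\lambda_j(g'_{tj}+g''_{tj})\zeta_{tj}$ for every perturbation $\zeta$.

**Proof of Proposition 2.**

*Step 1: the run without stock constraints.* Algorithm 1 is a run with $\hat x_{ta}=\lambda_{j(a)}\hat p_{ta}$, since $\hat p_{ta}$ sums to one over each $\mathcal A_j$. After halting, continue all its formulas with $\xi_t=0$. By (EC.2), the resulting array $\zeta$ is a perturbation.

For each form $g$ among the $\alpha_{ta},\beta_i^n,\Gamma_i^n$, fix a minimizer in (EC.3). Then
$$
g(\zeta)=\sum_{t,a}x_{ta}\,g'_{t,j(a)}\,\eta_{ta}+\sum_{t,a}x_{ta}\,g''_{t,j(a)}\,\eta_{ta}.
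$$
By Lemma EC.1(b), the first sum is $\rho\big(\sum\lambda_j(g'_{tj})^2\big)^{1/2}$-controlled.

Call the window *good* if these first sums, all $\eta_{ta}$, and all $Z_{nT,i}$ lie within their control bounds. There are at most $3N(A+d)$ conditions, so the window is good with probability at least $1-\delta$. In a good window the second sum is at most $\theta\sum\lambda_j|g''_{tj}|$ in absolute value. All inequalities in (4) then hold at the realized $\zeta$. In particular,
$$
|\hat p_{ta}-p_{ta}|\le\big(2\theta+\tfrac12\big)p_{ta}\le p_{ta},
$$
so the run does not halt.

The same calculation with Minkowski's inequality shows that $\hat p_{ta}-p_{ta}$ has $L^2$ norm at most $p_{ta}$. It also has mean zero. Consider any policy that follows the run, except that in a bad window it may switch to rejecting. By Lemma EC.1(c), its expected fulfillment cost per cycle is at most
$$
(1+\sqrt\delta)f+\delta Tc_{\max}\le f+h_{\min}.
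$$

By (EC.2) and step 4 of the algorithm, before halting,
$$
v_{a_t}=\mu_t+Z_t-Z_{t-1}+\sum_a\lambda_{j(a)}\big(p_{ta}\zeta_{t,j(a)}+\alpha_{ta}(\zeta)\big)v_a .
$$
Summing over $t$ shows that sales in a good window satisfy
$$
\Big|Y_i(n)-nr_i-\sum_{n'\le n}\beta_i^{n'}(\zeta)\Big|=|Z_{nT,i}-\Gamma_i^n(\zeta)|\le s_i. \tag{EC.4}
$$

*Step 2: a common lead time.* Here $P=L+1$, which forces $\beta=0$. The policy follows the run until one of the following occurs, and then rejects the rest of the window:

- The run halts.
- A drawn option in cycle $n$ would raise the sales of some resource $i$ above $nr_i+s_i$. That customer is also rejected.
- Cycle $n$ ends with $Y_i(n)<nr_i-s_i$ for some $i$.

By (EC.4), none of these occurs in a good window.

In every window, the first $n$ cycles sell at most $nr_i+s_i$ units. The last $P-n$ cycles sell at most $(P-n)r_i+2s_i$, because they sell nothing unless $Y_i(n)\ge nr_i-s_i$. Any $P$ consecutive cycles therefore sell at most $S_i$ units.

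Under base stock, after start-up, ending inventory equals $S_i$ minus the sales of the last $P$ cycles. The policy is thus feasible. Those sales have mean $\mathbb EY_i(P)\ge Pr_i-s_i-\delta N$, so mean inventory is at most $4s_i+2$.

*Step 3: arbitrary lead times.* First consider one window in isolation, with deliveries (6) and stock $J_i(n)=Q_i(n)-Y_i(n)$. Raise an alarm when one of the following occurs:

- The run halts.
- A drawn option is not covered by the window's stock.
- An order about to be placed has $|\beta_i^n(\zeta)|>\tilde r_i/2$.
- A cycle ends with $J_i(n)>2s_i+2$.

From the alarm on, reject all customers and drop this window's orders that have not yet been placed. Let $Q_i(n)$ now denote the deliveries that result. By (EC.4), a good window has $0\le J_i(n)\le2s_i+2$ and no alarm. It also has $Q_i(P)\ge s_i+P\tilde r_i/2$.

If an alarm occurs in cycle $n$, no deliveries arrive after cycle $n+L_i$. Cycles $n,\dots,n+L_i$ deliver at most $\frac32\tilde r_i(L_i+1)+1$ units, plus the initial $s_i$ if $n=1$. Since $P\ge3(L_i+1)$, the stock in every window is at most
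$$
U_i=2s_i+3+P\tilde r_i/2 .
$$

To join the windows, keep one stock account for odd windows and one for even windows. If an account opens with balance $\ell_i$, deliver cumulatively $(Q_i(n)-\ell_i)^+$. This is implementable because $\ell_i$ is known $P\ge L_i$ cycles before the window begins. The account holds
$$
J_i(n)+(\ell_i-Q_i(n))^+\le\max\{\ell_i,J_i(n)\},
$$
which is at most $U_i$ by induction. After a good window it holds at most $(2s_i+2)+(s_i+3)=3s_i+5$.

An account can therefore exceed $3s_i+5$ only if one of its two latest windows is bad. This has probability at most $2\delta$, and the excess is at most $N/2$. The two accounts together have mean at most $6s_i+10+2\delta N\le6s_i+11$. ∎

We next define the linear response of the stationary benchmark. Put
$$
\gamma_{ta}=\Pr(a_t=a\mid\mathcal G_t)/\lambda_{j(a)},\qquad p^*_{ta}=\mathbb E\gamma_{ta}.
$$
The $\gamma_{ta}$ are nonnegative and sum to one over each $\mathcal A_j$. For an integrable variable $W$ and a perturbation $\zeta$, define
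$$
\dot W(\zeta)=\mathbb E[WX_\zeta],\qquad X_\zeta=\sum_{t=1}^N\zeta_{t,j_t}.
$$

**Lemma EC.2 (Linear response).**

*(a) The form $\dot\gamma_{ta}$ involves only periods before $t$, and these forms sum to zero over each $\mathcal A_j$. The form $\dot q_i^n$ involves only cycles before $n-L_i$. Moreover, $\dot I^0=0$ and*
$$
\dot I^n(\zeta)=\dot I^{n-1}(\zeta)+\dot q^n(\zeta)-\sum_{n(t)=n}\sum_a\lambda_{j(a)}\big(p^*_{ta}\zeta_{t,j(a)}+\dot\gamma_{ta}(\zeta)\big)v_a. \tag{EC.5}
$$

*(b) Let $\mathcal U_0=\mathcal U\big(\frac1{60\sqrt\Lambda},\frac1{60\Lambda}\big)$. For $\zeta\in\mathcal U_0$ and $n\le P$,*
$$
|\dot\gamma_{ta}(\zeta)|\le\frac{p^*_{ta}+\varepsilon}{20},\qquad|\dot q_i^n(\zeta)|\le\frac{r_i^*+T\varepsilon}{20},\qquad|\dot I_i^n(\zeta)|\le\frac{\bar I_i+1}{10}.
$$

*Proof.* Each $\zeta_{t,j_t}$ has mean zero and is independent of $\mathcal G_t$. This gives the dependence claims, the zero sums, and $\dot I^0=0$. Splitting $X_\zeta$ into the terms before, at, and after $t$ gives
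$$
\mathbb E\big[\mathbf 1\{a_t=a\}X_\zeta\big]=\lambda_{j(a)}\big(\dot\gamma_{ta}(\zeta)+p^*_{ta}\zeta_{t,j(a)}\big).
$$
Multiplying (1) by $X_\zeta$ and taking expectations proves (EC.5).

For (b), let $X=60\Lambda X_\zeta$. Its terms are independent, centered, and bounded by one, with total variance at most $\Lambda$. Hence $\Pr(|X|>3\Lambda)\le2e^{-\Lambda}$. If $0\le W\le W_{\max}$, Cauchy–Schwarz gives
$$
|\mathbb EWX|\le3\Lambda\,\mathbb EW+W_{\max}\sqrt{2\Lambda e^{-\Lambda}}\le3\Lambda(\mathbb EW+\varepsilon W_{\max}).
$$
Apply this to $\gamma_{ta}\le1$ and $q_i^n\le T$. For inventory, apply it to $W=\mathbb E[I_i^n\mid j_1,\dots,j_N]$, which has the same response as $I_i^n$. This variable is at most $\bar I_i+N$, because $I_i^n\le I_i^0+N$ and $I^0$ is independent of these arrivals. Now use (EC.1). ∎

**Proof of Proposition 3.** Index a period by $(n,\tau)$, where $\tau\in\{0,\dots,T-1\}$ is the number of later periods in its cycle. By stationarity, $p^*_{(n,\tau)a}=p^*_{\tau a}$ does not depend on $n$. Write $\bar p_a=T^{-1}\sum_\tau p^*_{\tau a}$ and $\tau'=\lfloor\tau/R_1\rfloor$.

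*Step 1: nominal probabilities.* Define
$$
p_{\tau a}=\frac{\frac12\bar p_a+\frac12p^*_{\tau'a}+\varepsilon}{1+\varepsilon|\mathcal A_{j(a)}|}\ \ge\ \frac{\bar p_a+p^*_{\tau'a}+2\varepsilon}{4}. \tag{EC.6}
$$
Each value of $\tau'$ occurs at most $R_1$ times. By (EC.1),
$$
f\le\tfrac12F+\tfrac12R_1F+\varepsilon TAc_{\max}\le R_1F+h_{\min}.
$$
Also, $r_i\ge r_i^*/4$ and $1/P\ge T\varepsilon$, so $\tilde r_i\ge(r_i^*+T\varepsilon)/4$.

*Step 2: compressing a perturbation.* Compress cycle $n$ of $\zeta$ into the one-cycle perturbation
$$
\psi^n_{\sigma j}=\frac1{R_1}\sum_{\tau:\,\tau'=\sigma}\zeta_{(n,\tau)j},\qquad\sigma=0,\dots,T-1 .
$$
As the argument of a response, $\psi^n$ is placed in benchmark cycle 1.

Next divide the window into groups of $R_2$ consecutive cycles, where the last group may be incomplete. Let $\omega^n$ be the perturbation whose cycle $g$ equals $R^{-1}\sum\psi^{n'}$, summed over the cycles $n'\le n$ in group $g$. For $n$ in group $g$, write $\omega^-=\omega^{(g-1)R_2}$, with $\omega^0=0$. Thus $\omega^-$ is supported on benchmark cycles before $g$, and $\omega^n-\omega^-$ is supported on cycle $g$.

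Let $\zeta\in\mathcal U(\rho,\theta)$. Cauchy–Schwarz gives
$$
\sum_n\|\psi^n\|^2\le\frac{\rho^2}{R_1},\qquad\|\omega^n\|^2\le\frac{R_2}{R^2}\cdot\frac{\rho^2}{R_1}=\frac{\rho^2}R=\frac1{3600\Lambda}.
$$
In absolute value, the entries of $\psi^n$ are at most $\theta$, and those of $\omega^n$ are at most $R_1\theta=1/(60\Lambda)$. Hence $\omega^-$ and $\omega^n-\omega^-$ belong to $\mathcal U_0$. If $T>1$, so does $\psi^n$.

*Step 3: the adjustments.* For a cycle $n$ in group $g$, set
$$
\alpha_{(n,\tau)a}(\zeta)=\zeta_{(n,\tau),j(a)}\,(p^*_{\tau'a}-p_{\tau a})+\dot\gamma_{(1,\tau')a}(\psi^n)+\frac1T\sum_{\sigma=0}^{T-1}\dot\gamma_{(g,\sigma)a}(\omega^-),
$$
$$
\beta_i^n(\zeta)=\dot q_i^g(\omega^-).
$$
These forms are linear in $\zeta$, and $\alpha$ sums to zero over each $\mathcal A_j$.

By Lemma EC.2(a), the second term of $\alpha$ involves only earlier periods of cycle $n$. It vanishes if $T=1$. The third term involves only earlier groups. The form $\beta_i^n$ involves only cycles up to $(g-L_i-1)R_2\le n-L_i-1$. The adjustments therefore satisfy the information restrictions of a plan.

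By (EC.6), the first term of $\alpha$ is at most $4\theta p_{\tau a}\le p_{\tau a}/20$ in absolute value. By Lemma EC.2(b), the other two together are at most
$$
(p^*_{\tau'a}+\bar p_a+2\varepsilon)/20\le p_{\tau a}/5 .
$$
Thus $|\alpha_{(n,\tau)a}|\le p_{\tau a}/4$. Similarly, $|\beta_i^n|\le\tilde r_i/5$.

*Step 4: the inventory deviation.* We compute $\Gamma^n-\Gamma^{n-1}$ in two parts. The perturbation term in $\Gamma$, together with the first two terms of $\alpha$, contributes
$$
-\sum_\tau\sum_a\lambda_{j(a)}\big(p^*_{\tau'a}\zeta_{(n,\tau),j(a)}+\dot\gamma_{(1,\tau')a}(\psi^n)\big)v_a .
$$
Put $\sigma_0=\lfloor(T-1)/R_1\rfloor$. Each $\sigma<\sigma_0$ equals $\tau'$ for exactly $R_1$ values of $\tau$. For $\sigma\ge\sigma_0$ we have $\dot\gamma_{(1,\sigma)a}(\psi^n)=0$, because $\psi^n$ vanishes in all earlier periods. The contribution therefore equals
$$
-R_1\sum_\sigma\sum_a\lambda_{j(a)}\big(p^*_{\sigma a}\psi^n_{\sigma,j(a)}+\dot\gamma_{(1,\sigma)a}(\psi^n)\big)v_a=R_1\dot I^1(\psi^n),
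$$
by (EC.5) and $\dot I^0=\dot q^1=0$.

The third term of $\alpha$, together with $\beta^n$, contributes $\dot I^g(\omega^-)-\dot I^{g-1}(\omega^-)$. This follows from (EC.5) because $\omega^-$ vanishes in cycle $g$.

Let $n$ be the $l$th cycle of group $g$. By linearity and stationarity, the first contributions of the group's first $l$ cycles sum to $R_2\dot I^g(\omega^n-\omega^-)$. Induction on $g$ now gives
$$
\Gamma^n(\zeta)=(R_2-l)\,\dot I^{g-1}(\omega^-)+l\,\dot I^g(\omega^-)+R_2\,\dot I^g(\omega^n-\omega^-).
$$
Indeed, at $l=R_2$ the right side is $R_2\dot I^g(\omega^{gR_2})$, which is the starting value required for the next group. Lemma EC.2(b) yields
$$
|\Gamma_i^n(\zeta)|\le R_2(\bar I_i+1)/5=B_i/5 .\qquad∎
$$

**Proof of Theorem 2.** The coefficients of every form in (4) are linear in the decision variables. By (EC.3), the program has polynomially many linear and Euclidean-norm constraints.

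Ben-Tal and Nemirovski (2001) show that the second-order cone has a polynomial-size lifted polyhedral approximation of any fixed relative accuracy. We may therefore replace each weighted Euclidean norm by a rational polyhedral function lying between that norm and twice that norm. The result is a linear program of polynomial size. Its feasible plans are feasible for (4), and they include every plan supplied by Proposition 3.

Solve this linear program and let $\bar C$ be the bound in Proposition 2. For every attainable pair,
$$
\bar C\le R_1F+2h_{\min}+\sum_ih_i\big[6R_2(\bar I_i+1)+6D+11\big].
$$
Since $D\le780\sqrt k\,\Lambda^2R_1\le\sqrt kR_2/40$, this is at most $R_1F+7R_2\sum_ih_i(\bar I_i+\sqrt k)$.

Algorithm 1 evaluates polynomially many linear forms per period and restarts every $N$ periods. Each decision therefore takes polynomial time. ∎

**Proof of Proposition 4.** An instance of MIN-REP is a bipartite graph on $d$ vertices whose two sides are partitioned into groups. A *superedge* is a pair of groups joined by at least one edge. A vertex set is feasible if, for every superedge, it contains both endpoints of some edge joining that pair. Let $m^*$ be the minimum size of a feasible set. Kortsarz (2001) shows that, under the stated assumption, $m^*$ cannot be approximated in polynomial time within $2^{\log^{1-\nu}d}$ for any fixed $\nu>0$.

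Suppose there are $E$ superedges. Create one resource for each vertex, with $T=L_i=h_i=1$. Create one type for each superedge, with probability $1/(2E)$ and rejection cost $2Ed$. Its other options are the edges joining its two groups. Each costs zero and consumes the edge's two endpoints. With probability $1/2$ no customer arrives. Then $\Phi$ is polynomial in $d$.

Base-stock level two on an optimal vertex set serves every customer after start-up. Hence $\mathrm{OPT}\le2m^*$.

Conversely, consider the set of resources in stock just before any arrival. If this set is feasible, the expected holding cost in that period is at least $m^*/2$. If it is not, the expected rejection cost is at least $d\ge m^*$. Thus $m^*/2\le\mathrm{OPT}\le2m^*$. The factor of four is absorbed by applying the hardness result with a smaller $\nu$. ∎
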